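\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldv}{\mathbf{v}}
\newcommand{\boldw}{\mathbf{w}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}

\begin{document}
\title{A Short Proof for Trace Reconstruction\\ with Bounded Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace of a string $\boldx\in\{0,1\}^n$ is what remains after each bit is deleted independently with probability $q<1$. Sima and Bruck proved that $n^{O(k)}$ traces are enough to tell apart two strings at edit distance at most $k$. Their proof combines a result on deletion codes, Littlewood-type estimates for polynomials, and a separate reconstruction theorem for strings that differ early. We give a short proof that needs none of these. It uses one statistic of the trace, a polynomial in a single variable, and its only outside ingredients are Descartes' rule of signs, Jensen's inequality for polynomials, and Hoeffding's inequality. The resulting bound is explicit and holds for all $n$, $k$, and $q$.
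\end{abstract}

\section{Introduction}\label{section:introduction}
In trace reconstruction \cite{Lev,Batu}, an unknown string $\boldx\in\{0,1\}^n$ is observed through a channel that deletes each bit independently with a known probability $q<1$. Each output of the channel is called a trace, and the question is how many independent traces determine $\boldx$ with high probability. We write $p=1-q$ throughout.

For constant $q$, the worst case upper bound went from $\exp(\tilde{O}(n^{1/2}))$ \cite{Holenstein} to $\exp(O(n^{1/3}))$ \cite{De,Peres} and then to $\exp(\tilde{O}(n^{1/5}))$ \cite{Chase}. Recently, Burudgunte, Valiant, and Wang \cite{BVW} obtained a quasipolynomial bound, and a preprint \cite{Lower} gives a lower bound of $n^{\Omega(\log\log n)}$. Thus the general upper bounds do not yield a polynomial number of traces, even for strings that differ by a constant number of edits.

This paper is about such pairs of strings. We write $\boldx\in\cB_k(\boldy)$ if at most $k$ deletions and at most $k$ insertions turn $\boldy$ into $\boldx$. For strings at Hamming distance $k$, it was shown in \cite{Mazumdar} that $n^{O(k)}$ traces suffice. Edit distance is harder: Grigorescu, Sudan, and Zhu \cite{GSZ} found strings at edit distance $4$ on which algorithms using only single bit statistics need $\exp(\Omega(\log^2 n))$ traces. Answering a question in \cite{Racz}, Sima and Bruck \cite{SB21} proved that $n^{O(k)}$ traces nevertheless suffice whenever $\boldx\in\cB_k(\boldy)$.

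Our contribution is a simpler proof of their theorem, which we state with explicit constants.
\begin{theorem}\label{theorem:main}
Let $k\ge 1$, $0\le q<1$, and $0<\delta<1$, and let $\boldx,\boldy\in\{0,1\}^n$ be distinct strings with $\boldx\in\cB_k(\boldy)$. There is a test that, given
\begin{align}\label{equation:samples}
T\ge 2(n+2k)^{92k/p}\ln(1/\delta)
\end{align}
independent traces, all of $\boldx$ or all of $\boldy$, identifies the source with error probability at most $\delta$.
\end{theorem}
One may take $k\le n$, since $\cB_n(\boldy)$ contains every string of length $n$. Hence for fixed $q$ and $n\ge 2$, the bound \eqref{equation:samples} is $n^{O(k)}$, even with $\delta=e^{-n}$.
\begin{remark}
Strings of different lengths, both at most $n$, need only $O((n/p)^2\ln(1/\delta))$ traces, because their expected trace lengths differ by at least $p$. Theorem \ref{theorem:main} also recovers an unknown $\boldx\in\cB_k(\boldy)$ of length $n$ from a known reference $\boldy$. Any two candidates lie in each other's ball $\cB_{2k}$. Run the test for every pair on the same traces, with error probability $2^{-n}\delta$. With probability at least $1-\delta$, the true string is the unique candidate that wins all of its tests.
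\end{remark}

We keep the overall plan of \cite{SB21}, which builds on \cite{Chase}: choose a pattern $\boldw$ without short periods, show that some low moment of its positions differs in $\boldx$ and $\boldy$, and detect this difference in the traces. The simplest earlier proof that we know is that of \cite{SB21}, with its Lemma~6 replaced by the maximum modulus argument of \cite{GSZ}. We simplify it in three ways.

First, \cite{SB21} bounds the edit distance between two indicator vectors and then applies a result on deletion codes \cite[Proposition~2]{SB20}, which is proved by tracking the deleted ones and expanding a determinant. We read the required sign pattern directly from an alignment of $\boldx$ and $\boldy$. Second, \cite{SB21} converts the moment into a value of a polynomial near $1$, by way of the Prouhet-Tarry-Escott problem and an estimate on a small circle. We make the moment the constant term of our statistic, so this whole step disappears. Third, the theorem of Borwein, Erd\'elyi, and K\'os \cite{BEK} on subintervals of $[0,1]$ is replaced by one use of Jensen's inequality, and the theorem of Peres and Zhai \cite{Zhai} is replaced by padding with zeros.

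Section \ref{section:lemmas} defines the statistic and gives the four lemmas that we need. Section \ref{section:theorem} derives Theorem \ref{theorem:main} from them. The lemma on moments, which is the only place where edit distance matters, is proved in Section \ref{section:moments}. Section \ref{section:conclusion} contains closing remarks.

\section{Proof Techniques and Lemmas}\label{section:lemmas}
For a string $\boldv$, let $\boldv_{a:b}=(v_a,\ldots,v_b)$. Fix a pattern $\boldw\in\{0,1\}^\ell$ and an integer $m\ge 0$, and let $r=m+\ell$. We record an occurrence of $\boldw$ by the number of bits that precede it:
\begin{align*}
A_{\boldw}(\boldv)\triangleq\{t\ge 0:\boldv_{t+1:t+\ell}=\boldw\}.
\end{align*}

A \emph{match} in $\boldv$ is a tuple $I$ of positions $i_1<\ldots<i_r$ whose last $\ell$ positions spell $\boldw$, that is, $(v_{i_{m+1}},\ldots,v_{i_r})=\boldw$. The first $m$ positions may hold any bits. Let $g(I)$ be the number of positions between $i_{m+1}$ and $i_r$ that are not in $I$; we call these positions \emph{skipped}. Our statistic is the polynomial
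\begin{align*}
F_{\boldv}(z)\triangleq\sum_{I\text{ a match in }\boldv}z^{g(I)}.
\end{align*}
A match with $g(I)=0$ consists of an occurrence of $\boldw$ and any $m$ earlier positions. Therefore
\begin{align}\label{equation:constant}
F_{\boldv}(0)=\sum_{t\in A_{\boldw}(\boldv)}\binom{t}{m}.
\end{align}
This way of obtaining binomial moments from subsequence counts is used in \cite{KR97}.

The deletion channel acts on $F$ by a change of variable. For $m=0$ this is the subword polynomial identity of \cite{Chen}, and the general case can also be deduced from the multivariate identity of \cite{Chase}. The direct proof is short.
\begin{lemma}\label{lemma:identity}
Let $\tilde{X}$ be a trace of $\boldx$. For every $z\in\mathbb{C}$,
\begin{align*}
\E[F_{\tilde{X}}(z)]=p^rF_{\boldx}(q+pz).
\end{align*}
\end{lemma}
\begin{proof}
The matches in $\tilde{X}$ correspond to the matches $I$ in $\boldx$ whose $r$ bits all survive. This happens to a given $I$ with probability $p^r$. Independently, each of its $g(I)$ skipped bits is either deleted, contributing a factor $1$, or kept, contributing a factor $z$. So the expected contribution of $I$ is $p^r(q+pz)^{g(I)}$.
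\end{proof}

Next we choose the pattern. A string $\boldw\in\{0,1\}^\ell$ has period $a\ge1$ if $w_i=w_{i+a}$ for $1\le i\le \ell-a$. The following observation is due to Robson \cite{Robson}, and it plays the same role in \cite{Chase,SB21}.
\begin{lemma}\label{lemma:period}
For every $\boldu\in\{0,1\}^{2k-1}$, at least one of $\boldu0$ and $\boldu1$ has no period smaller than $k$.
\end{lemma}
\begin{proof}
If $\boldu0$ has period $a<k$ and $\boldu1$ has period $b<k$, then $\boldu$ has both periods, and $0=u_{2k-a}=u_{2k-a-b}=u_{2k-b}=1$, a contradiction.
\end{proof}

With such a pattern, a moment of order $O(k)$ separates the two strings. We prove this in Section \ref{section:moments}.
\begin{lemma}\label{lemma:moments}
Let $\boldx,\boldy\in\{0,1\}^N$ be distinct strings that agree in their first $2k$ bits and satisfy $\boldx\in\cB_k(\boldy)$. Then there exist $\boldw\in\{0,1\}^{2k}$ and $0\le m\le 6k+3$ such that
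\begin{align*}
\sum_{t\in A_{\boldw}(\boldx)}\binom{t}{m}\ne\sum_{t\in A_{\boldw}(\boldy)}\binom{t}{m}.
\end{align*}
\end{lemma}

By \eqref{equation:constant}, the conclusion says that $F_{\boldx}-F_{\boldy}$ takes a nonzero integer value at $0$. By Lemma \ref{lemma:identity}, the traces give estimates of this polynomial at the points $q+pz$ with $|z|\le 1$. If $q\le 1/2$, then $0$ is such a point. To handle every $q$, we use a standard consequence of Jensen's formula.
\begin{proposition}[{Jensen; see \cite[Ch.~15]{Rudin}}]\label{proposition:jensen}
If $G$ is a complex polynomial with $G(0)\ne0$ and $\rho\ge 0$, then
\begin{align*}
\ln|G(0)|\le\frac{1}{2\pi}\int_{-\pi}^{\pi}\ln|G(\rho e^{\ii\theta})|\,d\theta.
\end{align*}
\end{proposition}
Lower bounds on arcs of the following kind appear in \cite{BE97} and are common in trace reconstruction \cite{De,Peres,BVW}.
\begin{lemma}\label{lemma:arc}
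Let $G$ be a polynomial with $|G(0)|\ge 1$ and $|G(z)|\le H$ for all $|z|\le 1$. Then
\begin{align*}
\max_{|z|\le 1}|G(q+pz)|\ge H^{1-\pi/p}.
\end{align*}
\end{lemma}
\begin{proof}
Call the maximum $M$. It is positive, since $G$ is not the zero polynomial. For $|\theta|\le p$ we have $|qe^{\ii\theta}-q|\le p$, and so $|G(qe^{\ii\theta})|\le M$. For all other $\theta$ we have $|G(qe^{\ii\theta})|\le H$. Proposition \ref{proposition:jensen} with $\rho=q$ gives
\begin{align*}
0\le\frac{p}{\pi}\ln M+\Big(1-\frac{p}{\pi}\Big)\ln H,
\end{align*}
which is the claim.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:theorem}
Given a trace of a string, we obtain a trace of the same string preceded by $2k$ zeros by prepending an independent $\mathrm{Binomial}(2k,p)$ number of zeros. (Such padding is standard; see, e.g., \cite{BVW}.) We may therefore assume that $\boldx$ and $\boldy$ have length $N=n+2k$ and agree in their first $2k$ bits.

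Take $\boldw$ and $m$ from Lemma \ref{lemma:moments}, so that $r=m+2k$ satisfies $2\le r\le 11k$. Let $H=N^r$. A string $\boldv$ of length at most $N$ has at most $\binom{N}{r}\le H/2$ matches, and hence $|F_{\boldv}(z)|\le H/2$ for $|z|\le1$. Thus $G=F_{\boldx}-F_{\boldy}$ is bounded by $H$ on the unit disk. By \eqref{equation:constant} and Lemma \ref{lemma:moments}, $G(0)$ is a nonzero integer.

Lemma \ref{lemma:arc} now gives complex numbers $z$ and $\omega$, with $|z|\le 1$ and $|\omega|=1$, such that $\omega G(q+pz)$ is real and at least $H^{1-\pi/p}$. For strings $\boldv$ of length at most $N$, define
\begin{align*}
\varphi(\boldv)\triangleq\frac{\operatorname{Re}(\omega F_{\boldv}(z))}{H}\in\Big[-\frac12,\frac12\Big].
\end{align*}
Let $\tilde{X}$ and $\tilde{Y}$ be traces of $\boldx$ and $\boldy$. By Lemma \ref{lemma:identity},
\begin{align*}
\gamma\triangleq\E[\varphi(\tilde{X})]-\E[\varphi(\tilde{Y})]
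&=\frac{p^r\,\omega G(q+pz)}{H}\\
&\ge p^rN^{-\pi r/p}\ge N^{-46k/p},
\end{align*}
where the last step uses $p\ge e^{-1/p}\ge N^{-1/p}$ and $11(\pi+1)<46$.

The test averages $\varphi$ over the $T$ traces, and answers $\boldx$ exactly when the average exceeds the midpoint of the two expectations. Its error is controlled by the following bound.
\begin{proposition}[Hoeffding \cite{Hoeffding}]\label{proposition:hoeffding}
The average of $T$ independent random variables with values in an interval of length $1$ exceeds its expectation by $\epsilon>0$ or more with probability at most $\exp(-2T\epsilon^2)$. The same holds for deviations below the expectation.
\end{proposition}
Taking $\epsilon=\gamma/2$, the test errs with probability at most $\exp(-T\gamma^2/2)$ for either source. This is at most $\delta$ by \eqref{equation:samples}, which proves the theorem.

\section{Proof of Lemma \ref{lemma:moments}}\label{section:moments}
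The idea that the difference of two counting functions changes sign only $O(k)$ times comes from \cite{SB20}. Descartes' rule was used in \cite{GSZ} to bound the multiplicity of a root at $1$ in the single bit setting.
\begin{proposition}[{Descartes; see \cite[Part Five, No.~36]{PS}}]\label{proposition:descartes}
The number of positive roots of a nonzero real polynomial, counted with multiplicity, is at most the number of sign changes in its sequence of nonzero coefficients.
\end{proposition}

Let $t_0>2k$ be the first position at which $\boldx$ and $\boldy$ differ, and let $\boldu$ consist of the $2k-1$ common bits just before it. By Lemma \ref{lemma:period}, choose $\boldw\in\{\boldu0,\boldu1\}$ with no period smaller than $k$. Write $A=A_{\boldw}(\boldx)$ and $B=A_{\boldw}(\boldy)$. Then $A\ne B$, because $t_0-2k$ belongs to exactly one of them. Two occurrences of $\boldw$ at distance $a<k$ would give $\boldw$ the period $a$. Hence
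\begin{equation}\label{equation:sparse}
\parbox{0.82\linewidth}{any $k$ consecutive integers contain at most one element of $A$ and at most one element of $B$.}
\end{equation}

Call an interval of integers \emph{balanced} if $|A\cap J|$ and $|B\cap J|$ differ by at most $1$ for each of its subintervals $J$. Two kinds of intervals are balanced.
\begin{enumerate}
\item[(a)] An interval of at most $k$ integers is balanced, by \eqref{equation:sparse}.
\item[(b)] An interval is balanced if there is a shift $s$, with $|s|\le k$, such that $t\in A\Leftrightarrow t+s\in B$ for all $t$ in the interval. Indeed, then $|A\cap J|=|B\cap(J+s)|$, and by \eqref{equation:sparse}, moving $J$ by $s$ gains at most one element of $B$ and loses at most one.
\end{enumerate}

We claim that $\{0,\ldots,N-1\}$ splits into at most $6k+3$ balanced intervals. Since $\boldx\in\cB_k(\boldy)$, the two strings have a common subsequence that omits at most $k$ bits of each. So we can write
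\begin{align*}
\boldx&=\boldv_0\,\alpha_1\,\boldv_1\,\alpha_2\cdots\alpha_{2k}\,\boldv_{2k},\\
\boldy&=\boldv_0\,\beta_1\,\boldv_1\,\beta_2\cdots\beta_{2k}\,\boldv_{2k},
\end{align*}
where the $\boldv_j$ are possibly empty strings, each $\alpha_j$ and $\beta_j$ is empty or a single bit, and at most $k$ of the $\alpha_j$ and at most $k$ of the $\beta_j$ are nonempty. Let $c_j$ be the number of bits of $\boldx$ before $\boldv_j$, and let $c_{2k+1}=N$. The number of bits of $\boldy$ before $\boldv_j$ is $c_j+s_j$ for some $|s_j|\le k$.

If $c_j\le t<c_{j+1}-2k$, then the window $\boldx_{t+1:t+2k}$ lies inside $\boldv_j$, and so it equals $\boldy_{t+s_j+1:t+s_j+2k}$. These $t$ form an interval of kind (b). At most $2k$ integers of $[c_j,c_{j+1})$ remain, and they form two intervals of kind (a). Allowing empty intervals, we have used three for each $j\in\{0,\ldots,2k\}$. This proves the claim.

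Finally, consider the nonzero polynomial
\begin{align*}
f(z)=\sum_{t\in A}z^t-\sum_{t\in B}z^t,
\end{align*}
and let $m$ be its order of vanishing at $1$. Then
\begin{align*}
\sum_{t\in A}\binom{t}{m}-\sum_{t\in B}\binom{t}{m}=\frac{f^{(m)}(1)}{m!}\ne0,
\end{align*}
so it remains to show that $m\le 6k+3$. If $m\ge1$, then $|A|=|B|$ and
\begin{align*}
f(z)&=(1-z)\sum_{t=0}^{N-1}S(t)z^t,\quad\text{where}\\
S(t)&=|A\cap[0,t]|-|B\cap[0,t]|.
\end{align*}
On a balanced interval, any two values of $S$ differ by at most $1$. Being integers, they cannot include both a positive and a negative value. By the claim, the sequence $S$ therefore has at most $6k+2$ sign changes. Proposition \ref{proposition:descartes} gives $m-1\le 6k+2$, and the lemma follows.

\section{Conclusion}\label{section:conclusion}
The bound of Sima and Bruck follows from two facts about the polynomial $F_{\boldx}-F_{\boldy}$. Its constant term is a nonzero integer, by a count of sign changes, and so it cannot be very small on the whole disk where the traces estimate it. The binary alphabet is not essential, since Lemma \ref{lemma:period} holds for any two distinct letters. As in \cite{SB21}, the constant in the exponent depends on $q$. This dependence enters through Lemma \ref{lemma:arc}, and it would be interesting to know whether $(n/p)^{O(k)}$ traces suffice with an absolute constant in the exponent.

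\end{document}
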